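\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Polyatomic BGK model with vacuum]{Existence, uniqueness and non-uniqueness for the polyatomic ellipsoidal BGK model with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global mild solutions of the polyatomic ellipsoidal BGK model for all nonnegative data in a weighted $L^\infty$ space and all admissible relaxation parameters. They are unique if the initial density vanishes at most to a low order. We then show that uniqueness fails in general: there is a smooth, compactly supported datum with a continuum of bounded, conservative, entropy dissipating solutions. The same holds for the classical BGK equation.
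\end{abstract}

\maketitle

\section{Introduction}
The ellipsoidal BGK model for polyatomic gases \cite{ALPP,BS} replaces the Boltzmann collision integral by a relaxation toward an anisotropic Gaussian:
\begin{equation}\label{ESBGK}
\partial_tf+v\cdot\nabla_xf=A_{\nu,\theta}\big(\M_{\nu,\theta}(f)-f\big),\qquad f(0)=f_0 .
\end{equation}
The unknown $f(t,x,v,I)\ge0$ depends on the position $x\in\T^3=\R^3/\mathbb{Z}^3$, the velocity $v\in\R^3$ and a variable $I\ge0$. The internal energy of a molecule is $I^{2/\delta}$, where $\delta>0$ counts the non-translational degrees of freedom. The collision frequency is the constant $A_{\nu,\theta}=1/(1-\nu+\nu\theta)$, and the relaxation parameters range over
\[
\mathcal P=\big([-\tfrac12,1]\times[0,1]\big)\setminus\{(1,0)\}.
\]
At the excluded point the frequency is infinite. The macroscopic fields are given by
\begin{align*}
\rho&=\int f\,dvdI,&\rho U&=\int vf\,dvdI,\\
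\rho\Theta&=\int (v-U)\otimes(v-U)f\,dvdI,&\tfrac\delta2\rho T_{I,\delta}&=\int I^{2/\delta}f\,dvdI,
\end{align*}
together with $3T_{tr}=\tr\Theta$ and $(3+\delta)T_\delta=3T_{tr}+\delta T_{I,\delta}$. Setting
\[
\TT_{\nu,\theta}=\theta T_\delta Id+(1-\theta)\{(1-\nu)T_{tr}Id+\nu\Theta\},\qquad T_\theta=\theta T_\delta+(1-\theta)T_{I,\delta},
\]
one defines the polyatomic Gaussian by
\[
\M_{\nu,\theta}(f)=\frac{\rho\Lambda_\delta\,e^{-Q}}{\sqrt{\det(2\pi\TT_{\nu,\theta})}\,T_\theta^{\delta/2}},\qquad
Q=\frac12(v-U)^\top\TT_{\nu,\theta}^{-1}(v-U)+\frac{I^{2/\delta}}{T_\theta},
\]
where $\Lambda_\delta^{-1}=\int_0^\infty e^{-I^{2/\delta}}dI$. We put $\M_{\nu,\theta}(f)=0$ where $\rho=0$. Relaxation conserves mass, momentum and energy at each point \cite{ALPP,PY}:
\begin{equation}\label{cancel}
\int\big(\M_{\nu,\theta}(f)-f\big)\big(1,\ v,\ |v-V|^2+2I^{2/\delta}\big)\,dvdI=0\qquad(V\in\R^3).
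\end{equation}

Park and Yun \cite{PY} proved global existence and uniqueness for \eqref{ESBGK} when $-1/2<\nu<1$, $0<\theta\le1$, and the density of the freely transported datum has a positive lower bound. We ask which of these restrictions are needed. Those on $\nu$ and $\theta$ can be removed. The lower bound can be removed for existence and weakened for uniqueness. Without any lower bound, however, uniqueness is false, even for smooth data.

\section{Main results}
Let $w=1+|v|^2+I^{2/\delta}$ and
\[
\|f\|_{L^\infty_q}=\operatorname*{ess\,sup}_{x,v,I}w^{q/2}|f|,\qquad \|f\|_{L^1_2}=\int w|f|\,dxdvdI .
\]
We abbreviate $A_{\nu,\theta}$, $\M_{\nu,\theta}$, $\TT_{\nu,\theta}$ to $A$, $\M$, $\TT$.

\begin{definition}
Let $q>5+\delta$. A nonnegative $f\in C([0,T];L^1_2)$ with $\sup_{t\le T}\|f(t)\|_{L^\infty_q}<\infty$ is a mild solution of \eqref{ESBGK} if, for every $t$ and almost every $(x,v,I)$,
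\begin{equation}\label{mild}
f(t,x,v,I)=e^{-At}f_0(x-tv,v,I)+A\int_0^te^{-A(t-s)}\M(f)(s,x-(t-s)v,v,I)\,ds.
\end{equation}
It is global if this holds for every $T>0$.
\end{definition}
Time continuity is required in $L^1_2$, as in \cite{JP}, because free transport is not strongly continuous in $L^\infty_q$. Let $T_{\min}$ be the minimum of $T_\theta$ and the least eigenvalue of $\TT$, and set
\[
\underline\rho(t)=\operatorname*{ess\,inf}_x\int f_0(x-tv,v,I)\,dvdI,
\]
\[
\gamma=\frac{2}{\min\{d_\theta,\ q-3-\delta\}},\qquad
d_\theta=\begin{cases}3+\delta,&\theta>0,\\ \min\{2,\delta\},&\theta=0.\end{cases}
\]

\begin{theorem}\label{Thm1}
Let $(\nu,\theta)\in\mathcal P$, $\delta>0$, $q>5+\delta$, and let $f_0\in L^\infty_q$ be nonnegative and nonzero. Then \eqref{ESBGK} has a global mild solution. Every global mild solution has the following properties.
\begin{enumerate}
\item $\|f(t)\|_{L^\infty_q}\le e^{A(C_\M-1)t}\|f_0\|_{L^\infty_q}$, where $C_\M$ depends only on $q$ and $\delta$.
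\item For $0<\bar t<T$ there are $c,C>0$ such that, almost everywhere on $[\bar t,T]\times\T^3$,
\[
\rho\ge c,\qquad T_{\min}\ge c,\qquad \rho+|U|+T_\delta\le C.
\]
If $\underline\rho$ has a positive lower bound near $t=0$, one may take $\bar t=0$.
\item Mass, momentum and energy are conserved.
\item For $0\le s\le t$,
\[
\int f\ln f\,dxdvdI\,\Big|_s^t=A\int_s^t\!\!\int(\M(f)-f)\ln f\,dxdvdI\,ds'\le0 .
\]
\item It is determined by its restriction to any interval $[0,\bar t\,]$ with $\bar t>0$.
\end{enumerate}
The solution is unique if
\begin{equation}\label{crit}
\int_0^{\bar t}\underline\rho(t)^{-\gamma}dt<\infty\quad\text{for some }\bar t>0 .
\end{equation}
\end{theorem}

The hypothesis of \cite{PY} is $\underline\rho\ge C_l>0$, whereas \eqref{crit} allows vacuum. For example, let $\mathcal C=\{x\in\T^3:x_1=x_2=0\}$, and suppose that $f_0\ge c\dist(x,\mathcal C)^\alpha$ for $|v|\le1$, $I\le1$. Then $\underline\rho(t)\ge c't^\alpha$ for small $t$, so the solution is unique if $\alpha<1/\gamma$. For a diatomic gas ($\delta=2$) with $\theta>0$ and $q\ge10$, this covers $\alpha<5/2$. Our principal result is that vanishing of higher order on the same circle can destroy uniqueness.

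\begin{theorem}\label{Thm2}
Let $(\nu,\theta)\in\mathcal P$ and $\delta>0$.
\begin{enumerate}
\item[(a)] There is a nonnegative, compactly supported $f_0\in C^\infty(\T^3\times\R^3\times[0,\infty))$, with positive density outside $\mathcal C$, for which \eqref{ESBGK} has a continuum of distinct global mild solutions. They belong to $C([0,T];L^\infty_q)$ for all $T$ and $q$.
\item[(b)] For each integer $r\ge0$ there are $\alpha,c>0$ and a nonnegative, compactly supported $f_0\in C^r$ such that $\underline\rho(t)\ge ct^\alpha$ for $0<t\le1$, and the same conclusion holds.
\end{enumerate}
\end{theorem}

\begin{remark}
These solutions lie in the class used in \cite{PY} and satisfy (1)--(5) above, so neither the conservation laws nor the $H$-theorem selects one of them. By (5), they separate instantly. Part (b) shows that \eqref{crit} no longer implies uniqueness if $\gamma$ is replaced by a sufficiently small positive exponent. Thus the criterion has the right form, but we do not determine the best exponent. The condition $q>5+\delta$ is exactly the condition that $w^{-q/2}$ have finite energy.
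\end{remark}

For the original BGK model \cite{BGK}, weak solutions were constructed by Perthame \cite{Pe}. Perthame and Pulvirenti \cite{PP} introduced the weighted $L^\infty$ method and proved uniqueness under a lower bound on the datum, and Mischler \cite{Mi} treated the whole space. The method was carried over to the monatomic ellipsoidal model in \cite{Yun}, and to the polyatomic one in \cite{PY}. Jeong and Park \cite{JP} recently reached $\nu=-1/2$ in the monatomic case, again with a lower bound on the transported density. Our Lemma \ref{key} is a polyatomic form of the moment estimates of \cite{PP,JP}, and the splitting in its proof is close to the one behind the directional estimate of \cite{JP}. Sungsu Park and Yun \cite{PaY} obtained uniqueness without a lower bound, for small data and certain collision frequencies $\rho^aT^b$ whose degeneracy compensates for the singularity of the Maxwellian at vacuum. Theorem \ref{Thm2} shows that such uniqueness fails for a constant frequency.

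We know of no earlier non-uniqueness result for bounded solutions of a BGK equation with constant frequency. The ill-posedness in \cite{LPY} concerns the loss of exponential velocity weights. The closest results are those of \cite{OA1,OA2} on non-uniqueness of renormalized and entropy solutions of the hard-sphere Boltzmann equation; we do not use them. Obtaining non-uniqueness from a cascade through infinitely many scales is a known strategy, see for instance \cite{CP} for the Navier--Stokes equations.

We use the following conventions.
\begin{itemize}
\item $c$ and $C$ are positive constants that may change from line to line and may depend on $\nu,\theta,\delta,q$.
\item $\bar w=\rho^{-1}\int wf\,dvdI=1+|U|^2+3T_{tr}+\frac\delta2T_{I,\delta}$.
\item For $v\in\R^3$ we write $v'=(v_1,v_2)$.
\item Differentials are omitted when the variables of integration are clear.
\end{itemize}

Sections 3 and 4 contain the pointwise estimates on the Gaussian, and Section 5 proves Theorem \ref{Thm1}. The data of Theorem \ref{Thm2} are built in Section 6. Sections 7 and 8 give upper and lower bounds for approximate solutions, which are combined in Section 9. Section 10 treats the monatomic equations.

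\section{Estimates on macroscopic fields}
In this section and the next, $(t,x)$ is fixed, $q>5+\delta$, and $f=f(v,I)\in L^\infty_q$ is nonnegative with $\rho>0$. Since $f$ is a function, $\Theta$ is positive definite and $T_{I,\delta}>0$.

\begin{lemma}\label{temp}
The matrix $\TT$ is positive definite, and
\begin{enumerate}
\item $\tr\TT+\delta T_\theta=(3+\delta)T_\delta\le2\bar w$;
\item $\det\TT\;T_\theta^\delta\ge\det\Theta\;T_{I,\delta}^\delta$;
\item $k^\top\TT k\ge c\,\Theta_{33}|k|^2$ for all $k\in\R^3$ with $k_3=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the definitions. Next, write
\begin{equation}\label{Tnu}
\TT_\nu:=(1-\nu)T_{tr}Id+\nu\Theta=\frac{1+2\nu}3\Theta+\frac{1-\nu}3\big((\tr\Theta)Id-\Theta\big).
\end{equation}
The eigenvalues of $\TT_\nu$ are doubly stochastic averages of those of $\Theta$. Hence they are positive, and $\det\TT_\nu\ge\det\Theta$. The weighted AM--GM inequality gives $T_\delta^{3+\delta}\ge\det\Theta\,T_{I,\delta}^\delta$. Now $(\TT,T_\theta)$ is a convex combination of $(T_\delta Id,T_\delta)$ and $(\TT_\nu,T_{I,\delta})$, so (2) follows from the concavity of $\ln\det$ and $\ln$. (This inequality underlies the $H$-theorem of \cite{ALPP}.)

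Finally, if $|k|=1$ and $k_3=0$, then $\tr\Theta-k^\top\Theta k\ge\Theta_{33}$. By \eqref{Tnu}, (3) holds with $c=\frac\theta{3+\delta}+\frac{(1-\theta)(1-\nu)}3$, which is positive on $\mathcal P$.
\end{proof}

\begin{lemma}\label{key}
There is $C$ depending only on $q$ and $\delta$ such that
\[
\rho\,\bar w^{q/2}\le C\|f\|_{L^\infty_q}\sqrt{\det\Theta}\;T_{I,\delta}^{\delta/2}.
\]
\end{lemma}
\begin{proof}
Let $y=w/\bar w$, $Q_0=(v-U)^\top\Theta^{-1}(v-U)+I^{2/\delta}/T_{I,\delta}$ and $L=12+2\delta$. Then $\int fy=\rho$ and $\int fQ_0=L\rho/4$. The set $\{y<1/2\}$ contributes at most $\rho/2$ to $\int fy$, and the set $\{Q_0\ge Ly\}$ contributes at most $\rho/4$. On the remaining set $D$ we have $1+Q_0\le(2+L)y$. Therefore
\[
\frac\rho4\le\int_Dfy\le\|f\|_{L^\infty_q}\bar w^{-q/2}\int_Dy^{1-q/2}\le C\|f\|_{L^\infty_q}\bar w^{-q/2}\int(1+Q_0)^{1-q/2}\,dvdI .
\]
The last integral equals $\sqrt{\det\Theta}\,T_{I,\delta}^{\delta/2}\int w^{1-q/2}dvdI$, which is finite since $q>5+\delta$.
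\end{proof}

\begin{lemma}\label{cold}
We have $\bar w^2/T_{\min}\le C\big(\|f\|_{L^\infty_q}/\rho\big)^\gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{temp}, $T_{\min}\le C\bar w$. We claim that
\begin{equation}\label{claim}
\sqrt{\det\Theta}\;T_{I,\delta}^{\delta/2}\le CT_{\min}^{d_\theta/2}\,\bar w^{(3+\delta-d_\theta)/2}.
\end{equation}
If $\theta>0$, this holds because $T_{\min}\ge\theta T_\delta$. Let $\theta=0$. By \eqref{Tnu}, the least eigenvalue $\mu$ of $\TT$ is at least $(1-\nu)/3$ times the middle eigenvalue of $\Theta$. So the left side of \eqref{claim} is bounded both by $C\mu\,\bar w^{(1+\delta)/2}$ and by $CT_\theta^{\delta/2}\bar w^{3/2}$, which proves the claim.

Lemma \ref{key} now gives
\[
(\bar w/T_{\min})^{d_\theta/2}\,\bar w^{(q-3-\delta)/2}\le C\|f\|_{L^\infty_q}/\rho .
\]
Both bases are bounded below, so both exponents may be lowered to $1/\gamma$.
\end{proof}

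\begin{proposition}\label{Mbound}
There are constants $C_\M=C_\M(q,\delta)\ge1$ and $C=C(\delta)$ such that
\[
\|\M(f)\|_{L^\infty_q}\le C_\M\|f\|_{L^\infty_q},\qquad \int w^p\M(f)\,dvdI\le(Cp)^p\int w^pf\,dvdI\quad(p\ge1).
\]
\end{proposition}
\begin{proof}
Lemma \ref{temp} (1) implies
\begin{equation}\label{wQ}
w\le C\bar w(1+Q).
\end{equation}
Since $(1+Q)^{q/2}e^{-Q}$ is bounded, the first estimate follows from Lemma \ref{temp} (2) and Lemma \ref{key}. Under the probability density $\M(f)/\rho$, the variable $Q$ has a Gamma distribution with shape $(3+\delta)/2$. Hence $\int(1+Q)^p\M(f)\le(Cp)^p\rho$. We conclude by \eqref{wQ} and Jensen's inequality $\rho\bar w^p\le\int w^pf$.
\end{proof}

\section{Lipschitz continuity of $\M_{\nu,\theta}$}
As in \cite{PP,PaY,JP}, we measure differences in a weighted $L^1$ norm. What matters here is the dependence on the density.

\begin{proposition}\label{Lip}
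Let $f,g\ge0$ have $L^\infty_q$ norms at most $K$ and densities at least $\rho_*>0$. Then
\[
\int w|\M(f)-\M(g)|\,dvdI\le C(K/\rho_*)^\gamma\int w|f-g|\,dvdI .
\]
\end{proposition}
\begin{proof}
Put $h=f-g$ and $|h|_1=\int w|h|$. All fields below are those of $g+sh$, $0\le s\le1$, and a dot denotes $\partial_s$. We have
\begin{align*}
\dot\rho&=\int h,&\rho\dot U&=\int(v-U)h,\\
\rho\dot\Theta&=\int\{(v-U)\otimes(v-U)-\Theta\}h,&\rho\dot T_{I,\delta}&=\int\big(\tfrac2\delta I^{2/\delta}-T_{I,\delta}\big)h .
\end{align*}
Since $|v-U|^2\le\bar ww$, it follows that $\rho|\dot U|\le\bar w^{1/2}|h|_1$ and $\rho|\dot\TT|+\rho|\dot T_\theta|\le C\bar w|h|_1$. Differentiating the Gaussian, we get
\[
|\partial_s\ln\M|\le\frac{|\dot\rho|}\rho+C(1+Q)\Big(\frac{|\dot U|}{\sqrt{T_{\min}}}+\frac{|\dot\TT|+|\dot T_\theta|}{T_{\min}}\Big)\le C(1+Q)\frac{\bar w}{\rho T_{\min}}|h|_1 .
\]
By \eqref{wQ}, $\int w|\partial_s\M|\le C(\bar w^2/T_{\min})|h|_1$. Apply Lemma \ref{cold} to $g+sh$ and integrate in $s$.
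\end{proof}

\section{Proof of Theorem \ref{Thm1}}
We use the averaging lemma of \cite{GLPS} in the following form. If $g_j$ and $(\partial_t+v\cdot\nabla_x)g_j$ are bounded in $L^2((0,T)\times\T^3\times\R^3)$ and $\phi\in C_c^\infty(\R^3)$, then $\int g_j\phi\,dv$ is relatively compact in $L^2_{loc}((0,T)\times\T^3)$.

\begin{lemma}\label{compact}
Let $f^j$ be global mild solutions whose data $f^j_0$ are bounded in $L^\infty_q$ and converge to $f_0$ in $L^1_2$. Then a subsequence converges in $C([0,T];L^1_2)$, for every $T$, to a global mild solution with datum $f_0$.
\end{lemma}
\begin{proof}
By \eqref{mild}, Proposition \ref{Mbound} and Gronwall's lemma, every mild solution satisfies Theorem \ref{Thm1} (1). So $f^j$ and $\M(f^j)$ are bounded by $C_Tw^{-q/2}$ on $[0,T]$. Let $f$ be a weak-$*$ limit of a subsequence. Apply the averaging lemma to $\int f^jdI$ and $\int I^{2/\delta}f^jdI$. As $w^{1-q/2}$ is integrable, along a further subsequence the moments of $f^j$ against $1$, $v$, $v\otimes v$, $I^{2/\delta}$ converge to those of $f$ for almost every $(t,x)$.

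Where $\rho>0$, this gives $\M(f^j)\to\M(f)$ pointwise. Where $\rho=0$, we have $\int w\M(f^j)\,dvdI\le C\int wf^jdvdI\to0$. By dominated convergence, $\M(f^j)\to\M(f)$ in $L^1(0,T;L^1_2)$. The conclusion follows from \eqref{mild} and a diagonal argument in $T$.
\end{proof}

\noindent{\bf (i) Existence.} Suppose first that $f_0\ge\mu e^{-w}$ for some $\mu>0$. Start from $f^1=e^{-At}f_0(x-tv,v,I)$, and define $f^{n+1}$ as the right side of \eqref{mild} evaluated at $f^n$. By Proposition \ref{Mbound} and induction, every $f^n$ satisfies the bound (1), and its density is at least $c\mu e^{-At}$. Proposition \ref{Lip} gives
\[
\|f^{n+1}(t)-f^n(t)\|_{L^1_2}\le C_{T,\mu,f_0}\int_0^t\|f^n(s)-f^{n-1}(s)\|_{L^1_2}\,ds\qquad(t\le T).
\]
So $f^n$ converges to a global mild solution. The same estimate shows that this solution is unique, and that it depends continuously in $C([0,T];L^1_2)$ on data with common upper and lower bounds. For general $f_0$, apply this to $f_0+\mu e^{-w}$, let $\mu\to0$ and use Lemma \ref{compact}.

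\smallskip
\noindent{\bf (ii) Properties (1)--(3).} We have seen (1), and (3) follows from \eqref{mild} and \eqref{cancel}. Let $m>0$ be the total mass. Since $\rho\le C$ on $[0,T]$, the set $D_s=\{x:\rho(s,x)\ge m/2\}$ has measure at least $c$ for each $s\le T$. On $D_s$, Lemma \ref{cold} gives $\bar w\le C$ and $T_{\min}\ge c$, hence $\M(f)\ge ce^{-Cw}$. Let $s\le\bar t/2$ and $\bar t\le t\le T$. As $v$ runs over $[0,(t-s)^{-1}]^3$, the point $x-(t-s)v$ covers the torus once. Integrating \eqref{mild} over these $s$ and $v$ and over $I\le1$, we obtain $\rho(t,x)\ge c$. The other bounds in (2) follow from Lemma \ref{cold}. The last assertion of (2) follows from $\rho\ge e^{-At}\underline\rho(t)$.

\smallskip
\noindent{\bf (iii) $H$-theorem.} Let $\mathcal N$ be the Gaussian obtained by replacing $(\TT,T_\theta)$ with $(\Theta,T_{I,\delta})$. Gibbs' inequality and Lemma \ref{temp} (2) give, at each $(t,x)$,
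\[
\int f\ln f\ge\int f\ln\mathcal N=\int\mathcal N\ln\mathcal N\ge\int\M(f)\ln\M(f).
\]
Along almost every characteristic, $f$ is Lipschitz in time, and it is positive for $t>0$ by (2). With $\mathsf h(u)=u\ln u-u$, convexity yields
\[
\frac d{dt}\mathsf h(f)=A(\M(f)-f)\ln f\le A\big(\mathsf h(\M(f))-\mathsf h(f)\big).
\]
Both $\mathsf h(f)$ and $\mathsf h(\M(f))$ are bounded by $C_Tw^{1-q/2}$. So we may integrate, by Tonelli's theorem, and (4) follows.

\smallskip
\noindent{\bf (iv) Uniqueness.} Property (5) follows from (2), Proposition \ref{Lip} and Gronwall's lemma. Any two solutions $f,g$ with datum $f_0$ have densities at least $e^{-At}\underline\rho(t)$, so
\[
\|f(t)-g(t)\|_{L^1_2}\le C\int_0^t\underline\rho(s)^{-\gamma}\|f(s)-g(s)\|_{L^1_2}\,ds\qquad(t\le\bar t\,).
\]
Under \eqref{crit} they agree on $[0,\bar t\,]$, and hence for all time. \qed

\medskip
We call a global mild solution \emph{regular} if it is independent of $x_3$ and is a mild solution for every $q>5+\delta$. If $f_0\ge\mu e^{-w}$ is independent of $x_3$ and lies in every $L^\infty_q$, the iteration in (i) produces a regular solution. In Lemma \ref{compact}, limits of regular solutions are regular when the data are bounded in every $L^\infty_q$.

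\begin{lemma}\label{cont}
A regular solution with a continuous, compactly supported, nonzero datum belongs to $C([0,T];L^\infty_q)$ for all $T$ and $q$.
\end{lemma}
\begin{proof}
Take the moments of \eqref{mild} against $1$, $v$, $v\otimes v$, $I^{2/\delta}$. The first term is continuous in $(t,x)$. The times $s<\mu$ and $s>t-\mu$ contribute $O(\mu)$, uniformly. For the other times, substitute $y=x-(t-s)v\in\R^3$. The Gaussian then depends on $(t,x)$ only through its velocity argument $(x-y)/(t-s)$, in which it is smooth with uniform decay by Theorem \ref{Thm1} (2). So this part is continuous.

Thus the moments, and hence $\M(f)$, are continuous for $t>0$. By \eqref{mild}, $f$ is continuous for $t\ge0$. The bound in $L^\infty_{q+1}$ then gives continuity in $L^\infty_q$.
\end{proof}

\section{Construction of the initial data}
We first describe the mechanism. The datum consists of thin, very cold packets, indexed by $n$, whose masses tend to zero. At a time $t_n\to0$, packet $n$ slides past packet $n+1$ with relative speed of order one, narrowly missing it. If packet $n+1$ is cold, almost nothing happens. If it was heated earlier, it is surrounded by a halo, through which packet $n$ must pass. The large relative velocity then raises the temperature of packet $n$, which emits a heavier halo in time to meet packet $n-1$. Thus an arbitrarily small trigger, placed far enough down the chain, changes the solution by a fixed amount.

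From now on all functions are independent of $x_3$, and $x$ denotes a point of $\T^2$.

\subsection{Scales}
Let $\epsilon>0$ be small. For the two parts of Theorem \ref{Thm2} we take, respectively,
\[
\text{(a)}\quad\lambda_n=e^{n^2},\qquad\qquad\text{(b)}\quad\lambda_n=\exp\big((1+\epsilon)^n\big),
\]
and we put $t_n=(\lambda_1\cdots\lambda_n)^{-1}$. In both cases, for large $n$,
\begin{equation}\label{scales}
\lambda_n\le\lambda_{n+1}\le\lambda_n^{1+\epsilon},\qquad t_n\le\lambda_n^{-1/\epsilon}.
\end{equation}
We write $\lambda$ for $\lambda_n$. The notation $p_n\approx p_n'$ means that $\lambda^{-C\epsilon}\le p_n/p_n'\le\lambda^{C\epsilon}$ for large $n$, with an absolute constant $C$. In particular $\ln\lambda\approx1$.

We shall make finitely many comparisons of scales, each with a positive power of $\lambda$ or $t_n$ to spare. By \eqref{scales}, they all hold for $n\ge n_0$ if we first fix $\epsilon$ small and then $n_0$ large. The constants $c,C$ below do not depend on $n$, on $n_0$, or on the truncation index $N$.

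Define $m_2=1$ and
\[
\ell_n=t_n^3,\quad b_n=\lambda_n^{-10}\ell_n,\quad s_n=\frac{b_{n-1}}{t_{n-1}},\quad\sigma_n=t_n^{10},\quad m_{n+1}=\frac{\lambda_n^9s_n^2}{\ell_n}m_n,\quad\varrho_n=\frac{m_n}{b_n\ell_n}.
\]
Up to constants, $\ell_n$, $b_n$, $m_n$, $\varrho_n$ and $\sigma_n$ will be the length, thickness, mass, density and thermal speed of packet $n$. Its halo needs the speed $s_n$ to reach packet $n-1$. We record that
\begin{equation}\label{rel}
\ell_{n+1}\approx\lambda^{-3}\ell_n,\qquad b_{n-1}\approx\lambda^{-7}\ell_n,\qquad s_n\approx\lambda^{-8}t_n^2,\qquad m_{n+1}\approx\lambda^{-7}t_nm_n .
\end{equation}
In particular $t_n^2\le m_{n+1}/m_n\le t_n$. Summing logarithms, we find that for large $n$
\begin{equation}\label{mass}
\text{(a)}\quad cn^4\le\ln\frac1{m_n}\le Cn^4,\quad\ln\frac1{t_n}\sim\frac{n^3}3;\qquad\quad\text{(b)}\quad t_n^{3/\epsilon}\le m_n\le t_n^{1/(2\epsilon)}.
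\end{equation}
Errors at level $n$ will be measured by $\beta_n=t_n^{22}m_n$.

\subsection{Trajectories}
Let $a_n=t_n^{1/4}$ and
\[
V_n=\big(a_n,(-1)^n,(-1)^n\big),\qquad X_n(t)=tV_n'+\sum_{k\ge n}\big\{t_k(V'_{k+1}-V_k')+(4b_k,0)\big\},
\]
so that
\begin{equation}\label{diff}
X_n(t)-X_{n+1}(t)=(t-t_n)(V_n'-V_{n+1}')+(4b_n,0).
\end{equation}
The small drift $a_n$ keeps packet $n$ away from the packets $j\ge n+2$. Set
\[
R_n=[-b_n,b_n]\times[-\ell_n,\ell_n],\qquad K_n(t)=X_n(t)+2R_n,\qquad J_n=[t_n-3\ell_n,\,t_n+3\ell_n].
\]
Since $2(t_n-t_{n+1})\le|X_{n,2}(0)|\le2t_n$, the rectangles $K_n(0)$ are disjoint, and
\begin{equation}\label{loc}
K_n(t)\subset\{|x|\le C(t_n+t)\},\qquad K_n(t)\subset\{|x|\ge t_n\}\quad\text{if }t\le2t_{n+1}.
\end{equation}
For $t\le2t_{n_0}$, all rectangles with $n\ge n_0$ lie in a small disc, where we use Euclidean coordinates. Define
\[
\kappa_n(t)=\begin{cases}b_n^{-1},&t\in J_n,\\ t_n^{-4/3}+|t-t_n|^{-1},&t\notin J_n.\end{cases}
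\]

\begin{lemma}\label{geom}
If $2t_{n+1}\le t\le2t_n$ and $n\le i<j$, then
\[
|V_i-V_j|\le C\kappa_n(t)\dist\big(K_i(t),K_j(t)\big).
\]
\end{lemma}
\begin{proof}
Note that $\kappa_n\ge t_n^{-4/3}\ge t_{n+1}^{-1}$, and that both rectangles have diameter $O(\ell_i)$. Let $\Delta=X_i(t)-X_j(t)$. By \eqref{diff},
\[
\Delta_1=\sum_{k=i}^{j-1}\{(t-t_k)(a_k-a_{k+1})+4b_k\},\qquad|\Delta_2|=\begin{cases}2|t-S|,&j-i\text{ odd},\\2S,&j-i\text{ even},\end{cases}
\]
where $S=t_i-t_{i+1}+\cdots\pm t_{j-1}$ lies in $[t_i-t_{i+1},t_i]$.

\noindent$\bullet$ \emph{The case $i\ge n+1$.} Here $t\ge2t_i$. So $\Delta_1\ge t(a_i-a_j)/2\ge t_i^{5/4}/2$, and $|\Delta_2|\ge t$ if $j-i$ is odd. Hence the distance is at least $|\Delta|/2\ge ct|V_i-V_j|$, which suffices.

\noindent$\bullet$ \emph{The case $i=n$, $j\ge n+2$.} It is enough to show that $|\Delta|\ge t_n^{4/3}$. This is clear if $|\Delta_2|\ge t_{n+1}$. Otherwise $j-n$ is odd and $|t-t_n|\le2t_{n+1}$. Since $t_{n+1}a_n=\lambda_{n+1}^{-3/4}t_na_{n+1}$, we then have
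\[
\Delta_1\ge-2t_{n+1}a_n+(t-t_{n+1})(a_{n+1}-a_{n+2})\ge\tfrac12t_na_{n+1}\ge t_n^{4/3}.
\]

\noindent$\bullet$ \emph{The case $i=n$, $j=n+1$.} For $t\in J_n$ we have $\Delta_1=4b_n+O(a_n\ell_n)$, so the gap in the $x_1$ direction is at least $b_n$. For $t\notin J_n$, the gap in the $x_2$ direction is at least $2|t-t_n|-2\ell_n-2\ell_{n+1}\ge|t-t_n|$.
\end{proof}

\subsection{The data}
Fix $\varphi\in C_c^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac32,\frac32]$. Fix a nonnegative $\psi\in C_c^\infty(\R^3\times(0,\infty))$ with integral one, supported in $\{|v|^2+2I^{2/\delta}\le1\}$. Packet $n$ is
\[
F_n=\varrho_n\,\varphi\Big(\frac{x_1-X_{n,1}(0)}{b_n}\Big)\varphi\Big(\frac{x_2-X_{n,2}(0)}{\ell_n}\Big)\,\sigma_n^{-3-\delta}\,\psi\Big(\frac{v-V_n}{\sigma_n},\frac I{\sigma_n^\delta}\Big).
\]

We also choose $\omega\in C^\infty(\T^2)$, with $0\le\omega\le1$ and $\omega(x)>0$ for $x\ne0$, such that
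\begin{equation}\label{omega}
\omega\le\beta_n\quad\text{on }\{|x|\le\lambda_n^{1/2}t_n\}\quad\text{for all }n\ge n_0 .
\end{equation}
In case (a), take a sum of bump functions supported away from the origin, with sufficiently small coefficients. In case (b), take $\omega=(\frac12\sin^2\pi x_1+\frac12\sin^2\pi x_2)^{\alpha/2}$ with an even integer $\alpha\ge44+6/\epsilon$. Then \eqref{omega} follows from \eqref{mass}. The datum of Theorem \ref{Thm2} is
\begin{equation}\label{datum}
f_0=\omega(x)\psi(v,I)+\sum_{n\ge n_0}F_n .
\end{equation}
We have $\|F_n\|_{C^r}\le C_rm_nt_n^{-C_{r,\delta}}$, with an exponent independent of $\epsilon$. By \eqref{mass}, $f_0$ is $C^\infty$ in case (a). In case (b) it is $C^r$ if $\epsilon$ is small in terms of $r$ and $\delta$. In that case we also have $\underline\rho(t)\ge ct^\alpha$ for $t\le1$, because a fixed fraction of the mass of $\psi$ satisfies $\dist(x-tv',\mathbb Z^2)\ge ct$.

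For $N\ge n_0$, the trigger $g_N$ is the constant $\lambda_N^{-8}m_{N+1}b_{N+1}^{-1}s_{N+1}^{-3-\delta}$ times the indicator function of
\[
\big\{x\in X_{N+1}(0)+R_{N+1},\quad\max_i|v_i-V_{N+1,i}|\le10s_{N+1},\quad I\le s_{N+1}^\delta\big\}.
\]
Its mass is $C\lambda_N^{-8}\ell_{N+1}m_{N+1}$. The approximate data are
\[
f_0^{N,\vartheta}=\omega\psi+\sum_{n=n_0}^NF_n+\vartheta g_N,\qquad0\le\vartheta\le1 .
\]
They are supported in a fixed compact set. By \eqref{mass}, they converge uniformly to $f_0$ as $N\to\infty$, uniformly in $\vartheta$.

\section{Upper bounds on the thermal energy}
In this section $f$ is any regular solution with datum $f_0^{N,\vartheta}$, and $\M=\M(f)$. Unless otherwise stated, $n_0\le n\le N+1$ and $0\le t\le2t_n$.

\begin{lemma}\label{tail}
We have $\int_{|v|>\lambda^{1/4}}wf(t)\,dxdvdI\le\beta_n$.
\end{lemma}
\begin{proof}
Let $p=2+4\ln(1/\beta_n)/\ln\lambda$. By \eqref{mass}, $p=O(n^2)$ in case (a), and $p$ is bounded in case (b). In either case $(Cp)^pt_n\to0$. Proposition \ref{Mbound} and Gronwall's lemma give
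\[
\int w^pf(t)\le e^{A(Cp)^pt}\int w^pf_0^{N,\vartheta}\le C^p .
\]
So the integral in the statement is at most $C^p\lambda^{-(p-1)/2}\le\lambda^{-(p-2)/4}=\beta_n$.
\end{proof}

For $n_0\le j\le N+1$, set
\[
\xi_j(t,x)=\dist(x,K_j(t)),\qquad\eta_j(v,I)=\big(|v-V_j|^2+2I^{2/\delta}\big)^{1/2}.
\]
Let $k(t,x)$ be the smallest index minimizing $\xi_j(t,x)$, and write $\xi=\xi_{k(t,x)}$ and $\eta=\eta_{k(t,x)}$. We localize to the shrinking discs
\[
\Omega_n(t)=\{|x|\le\lambda_n^{1/2}t_n-\lambda_n^{1/4}t\}.
\]
By \eqref{loc}, $\Omega_n(t)$ contains $K_j(t)$ for $j\ge n$ and misses it for $j<n$. Moreover, $k(t,x)\ge n$ on $\Omega_n(t)$, and $\Omega_{n+1}(t)\subset\Omega_n(t)$ for $t\le2t_{n+1}$.

A backward characteristic with $|v|\le\lambda^{1/4}$ issued from $\Omega_n(t)$ stays in $\Omega_n(s)$ for $s\le t$. Let $0\le\phi(x,v,I)\le Cw$ vanish for $x\notin\Omega_n(t)$, and put $F^{(n)}=\sum_{j=n}^NF_j+\vartheta g_N$. Then \eqref{mild}, \eqref{omega} and Lemma \ref{tail} give
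\begin{equation}\label{duh}
\begin{split}
\int f(t)\phi\le C\beta_n&+\int F^{(n)}(x,v,I)\,\phi(x+tv',v,I)\\
&+A\int_0^t\!\!\int_{\Omega_n(s)}\!\int\M(s,x,v,I)\,\phi(x+(t-s)v',v,I)\,dvdIdxds .
\end{split}
\end{equation}
Taking for $\phi$ the indicator function of $\Omega_n(t)$ and using Gronwall's lemma, we get
\begin{equation}\label{locmass}
\int_{\Omega_n(t)}\rho\,dx\le Cm_n .
\end{equation}

We measure energy relative to the nearest packet:
\[
\E_n(t)=\int_{\Omega_n(t)}\!\int f\eta^2\,dvdIdx,\qquad E_n(t)=\int_0^t\E_n(s)\,ds,\qquad P_n=E_n(2t_n).
\]
By \eqref{cancel}, $\E_n$ is unchanged if $f$ is replaced by $\M$. We also set
\[
P_n'=\int_{[0,2t_n]\setminus J_n}\E_n(s)\,ds,\qquad B_n=\int F^{(n)}\eta^2\big|_{t=0}+\frac{\beta_n}{t_{n+1}^2},
\]
\[
Y_n(t)=(t+t_{n+1})^2B_n+\int_0^t(t-s)^2\E_n(s)\,ds .
\]
The function $Y_n$ is nondecreasing, and the form of the data gives
\begin{equation}\label{B}
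B_n\le t_n^{19}m_n+C\vartheta\lambda_N^{-8}s_{N+1}^2\ell_{N+1}m_{N+1}.
\end{equation}

\begin{lemma}\label{volterra}
Let $D\subset\Omega_n(t)$ be measurable, and let $\kappa\ge0$ satisfy
\begin{equation}\label{kappa}
|V_j-V_{k(t,x)}|\le\kappa\,\xi_j(t,x)\qquad(x\in D,\ n\le j\le N+1).
\end{equation}
Then
\begin{equation}\label{V1}
\int_D\int f(t)\eta^2\le C\big(B_n+E_n(t)+\kappa^2Y_n(t)\big).
\end{equation}
If $n\le N$, then also, with $\tilde\E_n=\E_n-\mathbf 1_{J_{n+1}}\E_{n+1}$,
\begin{equation}\label{V2}
\begin{split}
\int_D\int f(t)\eta^2&\le C\big(B_n+E_n(t)+\ell_{n+1}m_{n+1}\big)\\
&\quad+C\kappa^2\Big(t_n^2B_n+t_nY_n(t)+\int_0^t(t-s)^2\tilde\E_n(s)\,ds\Big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Consider a characteristic leaving $x\in\Omega_n(s)$ at time $s$. Let $j=k(s,x)\ge n$ and $\hat x=x+(t-s)v'$. Since $K_j$ moves with velocity $V_j'$,
\begin{equation}\label{xi}
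\xi(t,\hat x)\le\xi_j(t,\hat x)\le\xi(s,x)+(t-s)\eta_j .
\end{equation}
Put $y(t)=\int_{\Omega_n(t)}\rho\,\xi^2dx$. As $\xi(0,\cdot)=0$ on the support of $F^{(n)}$, \eqref{duh} and \eqref{xi} give $y(t)\le CY_n(t)+C\int_0^ty(s)\,ds$. Hence $y\le CY_n$.

If $\hat x\in D$, the triangle inequality, \eqref{kappa} and \eqref{xi} yield
\[
\eta_{k(t,\hat x)}^2\le2\eta_j^2+C\min\big\{1,\ \kappa^2\xi(s,x)^2+\kappa^2(t-s)^2\eta_j^2\big\}.
\]
Insert this in \eqref{duh} with $\phi=\mathbf 1_D\eta^2$, and note that $\int_0^ty\le Ct_nY_n(t)$. Using the second entry of the minimum throughout gives \eqref{V1}.

To obtain \eqref{V2}, use the first entry instead when $s\in J_{n+1}$ and $x\in\Omega_{n+1}(s)$. By \eqref{locmass}, the integral of $\M$ over this region is at most $C\ell_{n+1}m_{n+1}$.
\end{proof}

The next proposition bounds the amplification produced by one encounter. Its third estimate expresses a saturation: the halo emitted during $J_{n+1}$ has limited mass, however hot it is.

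\begin{proposition}\label{rec}
Let $n_0\le n\le N$, $Z=P_{n+1}+B_n$ and $\Gamma_n=\ell_nt_n^2b_n^{-2}=\lambda^{20}t_n^{-1}$. Then
\begin{align}
P_n&\le C\Gamma_nZ,\label{R1}\\
P_n'&\le C\lambda^{-20}\Gamma_nZ,\label{R2}\\
P_n&\le C\ell_n\ell_{n+1}m_{n+1}+C\Gamma_n\big(P_{n+1}'+B_n+\lambda^{-20}P_{n+1}\big).\label{R3}
\end{align}
Moreover, $P_{N+1}\le B_{N+1}$.
\end{proposition}
\begin{proof}
At level $N+1$, condition \eqref{kappa} holds with $\kappa=0$. So \eqref{V1} and Gronwall's lemma give $P_{N+1}\le Ct_{N+1}B_{N+1}\le B_{N+1}$. Now let $n\le N$.

\smallskip
\noindent{\bf (a) The interval $[0,2t_{n+1}]$.} On $D=\Omega_n(t)\setminus\Omega_{n+1}(t)$ we have $\xi_j\ge t_{n+1}$ for all $j\ge n+1$, by \eqref{loc}. Since $\xi_j\ge\xi$, the same bound holds for every $j\ge n$ other than $k(t,x)$. Thus \eqref{kappa} holds with $\kappa=C/t_{n+1}$, and \eqref{V1} becomes
\[
\E_n(t)-\E_{n+1}(t)\le C\big(B_n+E_n(t)\big).
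\]
Integrating and absorbing, we find
\begin{equation}\label{early}
E_n(2t_{n+1})\le2Z,\qquad\int_0^{2t_{n+1}}\tilde\E_n\,ds\le P'_{n+1}+Ct_{n+1}Z .
\end{equation}

\smallskip
\noindent{\bf (b) Up to the end of the encounter.} Let $2t_{n+1}\le t\le2t_n$. Since $\dist(K_j,K_{k(t,x)})\le2\xi_j$, Lemma \ref{geom} gives \eqref{kappa} on all of $\Omega_n(t)$ with $\kappa=C\kappa_n(t)$. Hence
\begin{equation}\label{En}
\E_n(t)\le C\big(B_n+E_n(t)+\kappa_n(t)^2Y_n(t)\big).
\end{equation}
Let $t_*=t_n+3\ell_n$. The definition of $\kappa_n$ and the bound $\ell_n/b_n=\lambda^{10}\le t_n^{-1/3}$ show that
\begin{equation}\label{tk}
|t_*-t|\,\kappa_n(t)\le Ct_n^{-1/3}\qquad(2t_{n+1}\le t\le2t_n).
\end{equation}
Multiply \eqref{En} by $(t_*-t)^2$ and integrate over $[2t_{n+1},t_*]$. Using \eqref{tk} and
\[
\int_0^{t_*}(t_*-t)^2E_n(t)\,dt=\frac13\int_0^{t_*}(t_*-s)^3\E_n(s)\,ds\le t_nY_n(t_*),
\]
we obtain
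\[
S_n:=\int_{2t_{n+1}}^{t_*}(t_*-t)^2\E_n(t)\,dt\le Ct_n^{1/3}Y_n(t_*).
\]
On the other hand, $Y_n(t_*)\le Ct_n^2Z+S_n$ by \eqref{early}. Therefore
\begin{equation}\label{Y}
Y_n(t_*)\le Ct_n^2Z,\qquad S_n\le Ct_n^{7/3}Z .
\end{equation}

\smallskip
\noindent{\bf (c) Times outside $J_n$.} For $t_*\le t\le2t_n$ we have $Y_n(t)\le CY_n(t_*)+2(t-t_*)^2P_n$. By \eqref{tk} and \eqref{Y}, it follows that on all of $[2t_{n+1},2t_n]$
\[
\kappa_n^2Y_n\le C\kappa_n^2t_n^2Z+Ct_n^{-2/3}P_n .
\]
The integral of $\kappa_n^2$ over $[2t_{n+1},2t_n]\setminus J_n$ is at most $C/\ell_n$. So \eqref{En} and \eqref{early} give
\begin{equation}\label{outside}
P_n'\le Ct_n^{-1}Z+Ct_n^{1/3}P_n .
\end{equation}

\smallskip
\noindent{\bf (d) Times in $J_n$.} By \eqref{En} and \eqref{Y},
\[
P_n-P_n'\le C\ell_n\big(B_n+P_n+b_n^{-2}t_n^2Z\big).
\]
Adding \eqref{outside} and absorbing $P_n$ proves \eqref{R1}. Inserting \eqref{R1} in \eqref{outside} proves \eqref{R2}. Finally, use \eqref{V2} in place of \eqref{V1}. By \eqref{early} and \eqref{Y},
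\[
P_n-P_n'\le C\ell_n\Big(B_n+P_n+\ell_{n+1}m_{n+1}+b_n^{-2}t_n^2\big(B_n+P'_{n+1}+t_n^{1/3}Z\big)\Big).
\]
Together with \eqref{R2} and $t_n^{1/3}\le\lambda^{-20}$, this gives \eqref{R3}.
\end{proof}

\begin{proposition}\label{upper}
Let $n_0\le n\le N+1$.
\begin{enumerate}
\item If $\vartheta=0$, then $P_n\le t_n^{15}m_n$.
\item For every $\vartheta\in[0,1]$, we have $P_n\le\bar P_n:=(\ln\lambda_n)\,\ell_n\ell_{n+1}m_{n+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both parts are proved by downward induction on $n$.

(1) Here $B_n\le t_n^{19}m_n$ by \eqref{B}, which settles the case $n=N+1$. The induction step follows from \eqref{R1}, since by \eqref{rel}
\[
\Gamma_nt_{n+1}^{15}m_{n+1}\approx\lambda^{-2}t_n^{15}m_n,\qquad\Gamma_nB_n\le t_n^{17}m_n .
\]

(2) By \eqref{rel} and the definition of $m_{n+1}$,
\begin{equation}\label{Pbar}
\bar P_n\approx\lambda^6s_n^2\ell_nm_n\approx\lambda^{-10}t_n^7m_n,\qquad\Gamma_n\bar P_{n+1}\approx\lambda^6\bar P_n .
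\end{equation}
In particular $\bar P_n$ is decreasing, and the last term of \eqref{B} is at most $\lambda_N^{-13}\bar P_{N+1}$. Hence
\[
B_{N+1}\le\lambda_{N+1}^{-10}\bar P_{N+1},\qquad B_n\le\lambda_n^{-10}\bar P_{n+1}\quad(n\le N).
\]
We prove the two bounds $P_n\le\bar P_n$ and $P_n'\le\lambda_n^{-10}\bar P_n$ together. They hold for $n=N+1$. If they hold for $n+1$, then \eqref{R3}, \eqref{R2} and \eqref{Pbar} give
\[
P_n\le C\big((\ln\lambda)^{-1}+\lambda^{-3}\big)\bar P_n\le\bar P_n,\qquad P_n'\le C\lambda^{-13}\bar P_n\le\lambda^{-10}\bar P_n .\qedhere
\]
\end{proof}

\section{Propagation of the trigger}
Now let $\vartheta=1$, and let $f$ be any regular solution with datum $f_0^{N,1}$. The density of particles moving against packet $n$ in the third direction is
\[
\rho_n^*(t,x)=\int_{(-1)^nv_3\le-1/2}f\,dvdI .
\]
We set
\[
h_n=(\ln\lambda_n)s_n^2\varrho_n\approx\lambda^{-9}\frac{m_{n+1}}{b_n},\qquad\tau_n=\frac{\ell_{n+1}}{(\ln\lambda_n)^2}.
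\]

\begin{proposition}\label{lower}
For $n_0\le n\le N$ and almost every $z\in R_n$,
\begin{equation}\label{Hn}
\big|\{t\in J_n:\rho_n^*(t,X_n(t)+z)\ge h_n\}\big|\ge\tau_n .
\end{equation}
\end{proposition}
\begin{proof}
For $t\in J_n$ and $z\in R_n$, the position $u=X_n(t)+z-X_{n+1}(t)$ relative to packet $n+1$ satisfies, by \eqref{diff},
\begin{equation}\label{sweep}
|u_1|\le6b_n,\qquad u_2=z_2+2(-1)^n(t-t_n).
\end{equation}
Thus, for fixed $z$, the coordinate $u_2$ sweeps over $[-5\ell_n,5\ell_n]$ with speed two. We argue by downward induction.

\smallskip
\noindent{\bf (a) The case $n=N$.} We use $f\ge e^{-At}g_N(x-tv',v,I)$ at $x=X_N(t)+z$. The times with $|u_2|\le\ell_{N+1}/2$ have measure $\ell_{N+1}/2\ge\tau_N$. Fix such a time.

The spatial constraint in $g_N$ reads $u-t(v'-V'_{N+1})\in R_{N+1}$. Its second component holds whenever $|v_2-V_{N+1,2}|\le10s_{N+1}$, because $10ts_{N+1}\le20b_N\le\ell_{N+1}/2$. Its first component confines $v_1$ to an interval of length $2b_{N+1}/t$, which lies within $10s_{N+1}$ of $V_{N+1,1}$ by \eqref{sweep}. Also, $(-1)^Nv_3\le-1/2$ on the support of $g_N$. Consequently,
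\[
\rho_N^*\ge c\lambda_N^{-8}m_{N+1}/b_N\ge h_N .
\]

\smallskip
\noindent{\bf (b) Heating of packet $n$.} Assume \eqref{Hn} for some $n>n_0$. We parametrize the points $(s,X_n(s)+z)$ by $(s,z)\in J_n\times R_n$. At these points $k(s,x)=n$, by Lemma \ref{geom}. For each $z$, keep the earliest portion of measure $\tau_n$ of the set in \eqref{Hn}. This defines a measurable set $\G_0$ of measure $\tau_n|R_n|$.

Let $f^\circ(s)=e^{-As}F_n(x-sv',v,I)\le f(s)$, and let $\rho^\circ$ be its density. Since $s\sigma_n\le b_n/2$, we have $\rho^\circ=e^{-As}\varrho_n$ on $X_n(s)+R_n$. The inequality \eqref{duh} holds for $f-f^\circ$, with $F^{(n+1)}$ in place of $F^{(n)}$. With \eqref{locmass}, it gives
\[
\int_{\Omega_n(s)}(\rho-\rho^\circ)\,dx\le C(\beta_n+m_{n+1}+t_nm_n)\le Ct_nm_n .
\]
Let $\G$ be the subset of $\G_0$ on which
\begin{equation}\label{good}
\rho-\rho^\circ\le t_n^{1/2}\varrho_n,\qquad\int f\eta_n^2\,dvdI\le\lambda^{10}s_n^2\varrho_n .
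\end{equation}
By Chebyshev's inequality, the first condition fails on a set of measure at most $Ct_n^{1/2}\ell_n|R_n|$. By Proposition \ref{upper} (2), the second fails on a set of measure at most
\[
\frac{\bar P_n}{\lambda^{10}s_n^2\varrho_n}\approx\lambda^{-1}\tau_n|R_n| .
\]
Hence $|\G|\ge\frac12\tau_n|R_n|=2\tau_nb_n\ell_n$, and each fiber of $\G$ over $z$ has measure at most $\tau_n$.

On $\G$ we have $\varrho_n/2\le\rho\le2\varrho_n$. Splitting $f=f^\circ+(f-f^\circ)$ and using the Cauchy--Schwarz inequality with \eqref{good}, we get
\[
|U-V_n|\le\sigma_n+2t_n^{1/4}\lambda^5s_n\le s_n,\qquad\tr\TT\le\rho^{-1}\int f\eta_n^2\le2\lambda^{10}s_n^2 .
\]
The particles counted by $\rho_n^*$ have $|v_3-U_3|\ge1$. Therefore $\Theta_{33}\ge h_n/\rho\ge\frac12(\ln\lambda)s_n^2$. By Lemma \ref{temp} (3), the upper left $2\times2$ block $\Sigma$ of $\TT$ satisfies
\[
(20s_n)^2Id\le\Sigma\le2\lambda^{10}s_n^2\,Id .
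\]

\smallskip
\noindent{\bf (c) The emitted Gaussian.} At a point of $\G$, put $\chi=((\Sigma^{-1})_{22})^{-1/2}$. Then $20s_n\le\chi\le2\lambda^5s_n$ and $\det\Sigma=\chi^2\Sigma_{11}$. Suppose that
\begin{equation}\label{box}
|v_1-V_{n,1}|\le10s_n,\qquad|v_2-V_{n,2}|\le\chi/2 .
\end{equation}
The triangle inequality gives $|\Sigma^{-1/2}(v'-U')|\le2$. Given $v'$, the variable $v_3$ is Gaussian under $\M$, and its mean differs from $U_3$ by at most $\TT_{33}^{1/2}|\Sigma^{-1/2}(v'-U')|\le4\lambda^5s_n$. So at least half of its mass lies in $\{(-1)^nv_3\ge1/2\}$. Thus, under \eqref{box},
\begin{equation}\label{marg}
\int_{(-1)^nv_3\ge1/2}\M\,dv_3dI\ge\frac{c\rho}{\sqrt{\det\Sigma}}\ge\frac{c\varrho_n}{\chi\lambda^5s_n}.
\end{equation}

\smallskip
\noindent{\bf (d) The halo seen by packet $n-1$.} Let $t\in J_{n-1}$, $\zeta\in R_{n-1}$, $x=X_{n-1}(t)+\zeta$ and $u=x-X_n(t)$. A particle emitted at $(s,z)\in\G$ reaches $(t,x)$ if
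\[
v'=V_n'+\frac{u-z}{t-s}.
\]
Here $\frac34t_{n-1}\le t-s\le2t_{n-1}$. By \eqref{sweep} at level $n-1$, the first condition in \eqref{box} always holds. The second holds if $|u_2-z_2|\le L(s,z):=\chi t_{n-1}/4$. By \eqref{rel},
\[
b_{n-1}\le L\le\lambda^5b_{n-1}\le\ell_n .
\]
We integrate \eqref{mild} and change variables from $v'$ to $z$, with $dv'=(t-s)^{-2}dz$. By \eqref{marg}, for almost every $(t,\zeta)$,
\begin{equation}\label{halo}
\rho^*_{n-1}(t,x)\ge\frac{c\varrho_n}{\lambda^5b_{n-1}}H(u_2),\qquad H(y)=\int_\G\frac{\mathbf 1_{\{|y-z_2|\le L(s,z)\}}}{L(s,z)}\,dsdz .
\end{equation}
The function $H$ is supported in $[-2\ell_n,2\ell_n]$, and $\int H=2|\G|\ge4\tau_nb_n\ell_n$. The bound on the fibers of $\G$ gives
\[
H\le2b_n\tau_n\int_{|y|\le\lambda^5b_{n-1}}\frac{dy}{\max\{|y|,b_{n-1}\}}\le C\tau_nb_n\ln\lambda .
\]
It follows that $H\ge\tau_nb_n/2$ on a set of measure at least $c\ell_n/\ln\lambda$.

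By \eqref{sweep}, for each $\zeta$ the coordinate $u_2$ lies in this set during a time at least $c\ell_n/\ln\lambda\ge\tau_{n-1}$. At those times, \eqref{halo} gives
\[
\rho^*_{n-1}\ge\frac{c\varrho_n\tau_nb_n}{\lambda^5b_{n-1}}\approx\lambda^{-8}\frac{m_n}{b_{n-1}} .
\]
Since $h_{n-1}\approx\lambda^{-9}m_n/b_{n-1}$, this proves \eqref{Hn} at level $n-1$.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}
The datum \eqref{datum} has the smoothness, support and positivity stated in the theorem. Put $n=n_0$ and
\[
\Phi(f)=\int_{J_n}\int_{R_n}\rho_n^*(t,X_n(t)+z)\,dzdt .
\]
This is a continuous linear functional on $C([0,1];L^1_2)$, and it does not depend on $N$. Since $\eta_n\ge1$ on the set defining $\rho_n^*$, Proposition \ref{upper} (1) shows that
\begin{equation}\label{quiet}
\Phi(f)\le t_n^{15}m_n\quad\text{for every regular solution with datum }f_0^{N,0}.
\end{equation}
On the other hand, $h_n\tau_n|R_n|\approx\lambda^{-19}t_n^7m_n$. So Proposition \ref{lower} shows that
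\begin{equation}\label{active}
\Phi(f)\ge t_n^8m_n\quad\text{for every regular solution with datum }f_0^{N,1}.
\end{equation}

Fix any number $a$ with $t_n^{15}m_n<a<t_n^8m_n$. For $\mu>0$, let $f^{N,\vartheta,\mu}$ be the unique solution with datum $f_0^{N,\vartheta}+\mu e^{-w}$. By Section 5, it is regular and depends continuously on $\vartheta$. By Lemma \ref{compact}, every sequence $\mu\to0$ has a subsequence along which it converges to a regular solution with datum $f_0^{N,\vartheta}$. In view of \eqref{quiet} and \eqref{active}, there is therefore $\mu_N\in(0,1/N)$ such that
\[
\Phi(f^{N,0,\mu_N})<a<\Phi(f^{N,1,\mu_N}).
\]
Choose $\vartheta_N$ with $\Phi(f^{N,\vartheta_N,\mu_N})=a$.

As $N\to\infty$, the data $f_0^{N,\vartheta_N}+\mu_Ne^{-w}$ converge to $f_0$ in every $L^\infty_q$. Lemma \ref{compact} yields a regular solution $f^a$ with datum $f_0$ and $\Phi(f^a)=a$. By Lemma \ref{cont}, $f^a\in C([0,T];L^\infty_q)$ for all $T$ and $q$. Different values of $a$ give different solutions. \qed

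\section{When $\theta=0$}
For $\theta=0$ the Gaussian factorizes. As observed in \cite[Section 7]{PY}, the marginal $g=\int f\,dI$ then solves the monatomic ellipsoidal model
\begin{equation}\label{mono}
\partial_tg+v\cdot\nabla_xg=\frac1{1-\nu}\Big(\frac\rho{\sqrt{\det(2\pi\TT_\nu)}}e^{-\frac12(v-U)^\top\TT_\nu^{-1}(v-U)}-g\Big),
\end{equation}
with $\TT_\nu$ as in \eqref{Tnu}. For $\nu=0$ this is the classical BGK equation. The functional $\Phi$ depends only on $g$, so the solutions $f^a$ have distinct marginals. Theorem \ref{Thm2} (a) thus has the following consequence.

\begin{corollary}
Let $-1/2\le\nu<1$. There is a nonnegative $g_0\in C_c^\infty(\T^3\times\R^3)$, with positive density outside $\mathcal C$, for which \eqref{mono} has a continuum of distinct global mild solutions. Each of them is continuous, conserves mass, momentum and energy, and satisfies $\sup_{t\le T,\,x,\,v}(1+|v|)^qg<\infty$ for all $T$ and $q$.
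\end{corollary}

In particular, the lower bound assumptions in the uniqueness theorems of \cite{PP,Yun,PY,JP} on the torus cannot be dropped.

\begin{thebibliography}{99}
\bibitem{ALPP} P. Andries, P. Le Tallec, J.-P. Perlat and B. Perthame, \emph{The Gaussian-BGK model of Boltzmann equation with small Prandtl number}, Eur. J. Mech. B Fluids \textbf{19} (2000), 813--830.
\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, \emph{A model for collision processes in gases. I}, Phys. Rev. \textbf{94} (1954), 511--525.
\bibitem{BS} S. Brull and J. Schneider, \emph{On the ellipsoidal statistical model for polyatomic gases}, Contin. Mech. Thermodyn. \textbf{20} (2009), 489--508.
\bibitem{CP} M. P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.
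\bibitem{JP} H.-W. Jeong and Sungsu Park, \emph{Unique mild solution for the ES-BGK model with the correct Prandtl number}, arXiv:2610.11867.
\bibitem{LPY} D. Lee, Sungbin Park and S.-B. Yun, \emph{Ill-posedness of the Boltzmann-BGK model in the exponential class}, arXiv:2408.08163.
\bibitem{Mi} S. Mischler, \emph{Uniqueness for the BGK-equation in $\R^N$ and rate of convergence for a semi-discrete scheme}, Differential Integral Equations \textbf{9} (1996), 1119--1138.
\bibitem{OA1} OpenAI, \emph{Nonuniqueness for the periodic hard-sphere Boltzmann equation}, preprint, September 2026, github.com/openai/math.
\bibitem{OA2} OpenAI, \emph{Nonuniqueness with local conservation for the hard-sphere Boltzmann equation}, preprint, October 2026, github.com/openai/math.
\bibitem{PY} Sa Jun Park and S.-B. Yun, \emph{Cauchy problem for the ellipsoidal BGK model for polyatomic particles}, J. Differential Equations \textbf{266} (2019), 7678--7708; arXiv:1708.02461.
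\bibitem{PaY} Sungsu Park and S.-B. Yun, \emph{The Boltzmann-BGK model with nontrivial collision frequency near vacuum}, arXiv:2609.24600.
\bibitem{Pe} B. Perthame, \emph{Global existence to the BGK model of Boltzmann equation}, J. Differential Equations \textbf{82} (1989), 191--205.
\bibitem{PP} B. Perthame and M. Pulvirenti, \emph{Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model}, Arch. Rational Mech. Anal. \textbf{125} (1993), 289--295.
\bibitem{Yun} S.-B. Yun, \emph{Classical solutions for the ellipsoidal BGK model with fixed collision frequency}, J. Differential Equations \textbf{259} (2015), 6009--6037.
\end{thebibliography}

\end{document}
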